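# The snapping out Brownian motion as a thin layer limit: the optimal rate in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a diffusion in $\mathbb R^d$ which is slowed down in a layer of width $2\varepsilon$ around a smooth compact hypersurface. We couple it with a snapping out Brownian motion so that the mean uniform distance between the paths is at most $C\sqrt\varepsilon$. The constant depends neither on the profile of the diffusivity across the layer nor on its resistance. The order $\sqrt\varepsilon$ is optimal, already for a homogeneous layer on the line.

## 1. Introduction

A membrane that hinders diffusion can be modelled as a layer or as a surface. Let $S$ be a smooth compact hypersurface of $\mathbb R^d$, with unit normal $\mathbf n$ and signed distance function $z$. The first model is
$$\partial_tu=\tfrac12\nabla\cdot\big(a(z(x))\nabla u\big),\tag{1}$$
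where $a\le1$, and $a=1$ outside $[-\varepsilon,\varepsilon]$. The second is the heat equation away from $S$, with the condition
$$\partial_{\mathbf n}u(t,y+)=\partial_{\mathbf n}u(t,y-)=\frac\kappa2\big(u(t,y+)-u(t,y-)\big),\qquad y\in S.\tag{2}$$
Passing from (1) to (2) as $\varepsilon\to0$ is the *thin layer problem* [11].

Equation (1) corresponds to a diffusion $X^a$. For $d=1$, Lejay [5] constructed the process that corresponds to (2), the *snapping out Brownian motion* (SNOB). It is a reflected Brownian motion that changes side at rate $\kappa/2$ in its local time. For the homogeneous layer $a=\kappa\varepsilon$, Theorem 2 of [5] gives convergence in distribution to the SNOB, without a rate. It concerns an auxiliary process $Z^\varepsilon$, which is sent to a randomly chosen face of the layer whenever it reaches $0$.

Li and Sun treated general layers on the line [6] and flat anisotropic layers in the plane [7]. They proved Mosco convergence, hence convergence of finite-dimensional distributions. On the line they found three regimes, according to the total resistance of the layer. Functional limit theorems for one-dimensional diffusions are due to Mandrekar and Pilipenko [9] and to Aryasova, Flandoli and Pilipenko [1]. Erhard, Franco and da Silva [3] obtained the SNOB from a random walk with a slow bond, with a rate for the marginal at a fixed time. The SNOB across curved barriers is studied in [2, 15]. We know of no earlier rate on path space for the thin layer problem, and of no functional limit theorem for a curved layer.

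We prove that, in any dimension and for any profile $a$, the diffusion $X^a$ itself can be coupled with a SNOB $X$ so that
$$\mathbb E\sup_{t\le T}|X^a_t-X_t|\le C\sqrt\varepsilon,\qquad\text{where the parameter of $X$ is given by}\quad\frac2{\kappa(a)}=\int_{\mathbb R}\Big(\frac1a-1\Big).\tag{3}$$
The constant depends only on $S$ and $T$, so the bound covers the three regimes at once (Theorem 1). For the homogeneous layer, no coupling achieves a better order (Theorem 2).

On the line, both processes are time changes of one Brownian motion, and their clocks differ by about $\varepsilon$. By Lévy's modulus of continuity, this coupling gives only $\sqrt{\varepsilon\log(1/\varepsilon)}$. Driving both by the same noise keeps their distances to $S$ close, but may leave them on opposite sides during a long excursion. We avoid both losses by conditioning on the crossing times and driving the resulting *bridges* by the same noise.

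We do not treat nonsmooth surfaces, or layers whose profile varies along $S$.

*Outline.* Section 2 describes the motion across the layer, and Section 3 constructs the one-dimensional coupling. Section 4 deals with the SNOB in $\mathbb R^d$. We prove (3) in Section 5 and its optimality in Section 6.

Throughout, $T>0$ is fixed, $|\omega|_T:=\sup_{t\le T}|\omega_t|$, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$. Unless otherwise stated, constants $C$ depend only on $T$ and $S$.

## 2. Brownian motion with a gap

Let $0\le\varepsilon\le1$, let $r>0$ satisfy $r\ge2\varepsilon$, and set $I=[-r/2,r/2]$. A *weight* is a measurable function $m:\mathbb R\to[0,1]$, equal to $1$ outside $I$, with $\int_Im=2\varepsilon$. Put $q(y)=-\varepsilon+\int_{-r/2}^ym$.

Let $w$ be a Brownian motion started outside the interior of $I$, and let $\alpha$ be the right-continuous inverse of $\int_0^\cdot m(w_s)\,ds$. Define the continuous processes
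$$Z_t=q(w_{\alpha(t)}),\qquad M_t=\int_0^{\alpha(t)}m(w_s)\,dw_s,\qquad \bar Z_t=\operatorname{sgn}(Z_t)(|Z_t|-\varepsilon)^+,$$
$$u(t)=\int_0^t\mathbf 1_{\bar Z_s\ne0}\,ds,\qquad K_t=\bar Z_t-\bar Z_0-\int_0^t\mathbf 1_{\bar Z_s\neq0}\,dM_s.$$
The time spent in the layer is $O:=T-u(T)$. Two weights will matter.

**(a)** Given $a$, let $r=\int_{-\varepsilon}^\varepsilon1/a$. Let $\mathsf s$ be the primitive of $1/a$ with $\mathsf s(\pm\varepsilon)=\pm r/2$, and let $m=a\circ\mathsf s^{-1}$. Then $Z$ is the diffusion generated by $\frac12\partial_z(a\,\partial_z)$ [4].

**(b)** Given $\kappa\in(0,\infty)$, let $r=2\varepsilon+2/\kappa$ and $m(y)=\mathbf 1_{|y|>1/\kappa}$. Then $(Z,M)$ does not depend on $\varepsilon$. Proposition 1 below, applied with $\varepsilon=0$, shows that $Z$ is the SNOB of parameter $\kappa$ (see also [6]).

The two values of $r$ coincide exactly when $\kappa=\kappa(a)$.

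**Proposition 1.** *There exist a Brownian motion $B$ started at $|\bar Z_0|$ and an independent Brownian motion $\Gamma$, reflected in $I$ and started at the end nearest to $w_0$, with the following properties. Let $\lambda$ be the sum of the two reflection terms of $\Gamma$, with right-continuous inverse $\lambda^{-1}$, and set*
$$\ell(u)=\sup_{s\le u}(-B_s)^+,\qquad \varsigma(l)=\operatorname{sgn}\Gamma_{\lambda^{-1}(l)},\qquad H(l)=\int_0^{\lambda^{-1}(l)}m(\Gamma_s)\,ds.$$
*The jump times $\xi_i$ of $\varsigma$ form a Poisson process of rate $1/r$. With $u=u(t)$,*
$$u=\inf\{s: s+H(\ell(s))>t\},\qquad H(\ell(u)-)\le t-u\le H(\ell(u)),\tag{4}$$
$$\bar Z_t=\varsigma(\ell(u))\,\big(B_u+\ell(u)\big),\qquad K_t=\int_0^{\ell(u)}\varsigma(l)\,dl.\tag{5}$$
*Moreover,*
$$\mathbb EH(l)\le4\varepsilon l,\qquad\mathbb E\sup_{l'\le l}|H(l')-2\varepsilon l'|\le C\varepsilon\sqrt{r\wedge1}\,(1+l).\tag{6}$$

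*Proof.* Let $\Pi$ be the projection onto $I$, and let $\Lambda^\pm$ be half the local times of $w$ at $\pm r/2$. Tanaka's formula gives
$$d\,|w-\Pi(w)|=\operatorname{sgn}(w)\mathbf 1_{w\notin I}\,dw+d\Lambda^++d\Lambda^-,\qquad d\,\Pi(w)=\mathbf 1_{w\in I}\,dw-d\Lambda^++d\Lambda^-.$$
The two martingale parts are orthogonal. By Knight's theorem [10, Chapter V], they become independent Brownian motions when each is run on the clock of its own bracket. By uniqueness in Skorohod's equation, $|w-\Pi(w)|$ and $\Pi(w)$ become $B+\ell$ and $\Gamma$, and $\Lambda^++\Lambda^-$ becomes $\ell$ and $\lambda$ respectively.

The excursions of $w$ outside and inside $I$ are thus those of $B+\ell$ and of $\Gamma$, ordered by their common local time. By independence, almost surely no level of local time carries one of each kind. This gives (4) and (5). The local time gained by $\Gamma$ at one end before reaching the other is exponential with mean $r$, which gives the law of $(\xi_i)$.

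Let $f'=2(q+c)$ on $I$ for a constant $c$, and let $\lambda^\pm$ be the reflection terms at $\pm r/2$. Up to a martingale with bracket $\int f'(\Gamma)^2ds$,
$$\int_0^sm(\Gamma)=f(\Gamma_s)-f(\Gamma_0)+2(\varepsilon+c)\lambda^+_s+2(\varepsilon-c)\lambda^-_s.$$
For $c=\varepsilon\varsigma(0)$, the function $f$ is maximal at $\Gamma_0$, and the first bound in (6) follows. It implies the second when $r>1$.

For $r\le1$, take $c=0$, so that $|f'|\le2\varepsilon$. Itô's formula for $\Gamma^2$ gives $\mathbb E\lambda^{-1}(l)=rl$. Doob's inequality then bounds the second expectation in (6) by $2\varepsilon r+4\varepsilon\sqrt{rl}$. ∎

## 3. Piecing out Brownian bridges

**Proposition 2.** *Consider two weights with the same $\varepsilon>0$ and the same $r$, and a common starting point. The corresponding processes can be coupled so that*
$$\eta:=\varepsilon+|Z^1-Z^2|_T+|K^1-K^2|_T+\sqrt{O^1}+\sqrt{O^2}\quad\text{satisfies}\quad\|\eta\|_{8/7}\le C\sqrt\varepsilon,$$
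*where $C$ depends only on $T$.*

*Proof.* By (4) and (6), $\mathbb EO\le\mathbb EH(\ell(T))\le C\varepsilon$. Also $|Z-\bar Z|\le\varepsilon$. We shall couple $(\bar Z,K)$ with a pair $(\hat Z,\hat K)$, whose law does not depend on $m$, so that
$$\big\|\,|\bar Z-\hat Z|_T+|K-\hat K|_T\big\|_{8/7}\le C\sqrt\varepsilon.\tag{7}$$
Gluing two such couplings along $(\hat Z,\hat K)$ then proves the proposition.

*Step 1: the construction.* Let $0=l_0<l_1<\cdots$ enumerate the $\xi_i$ together with the nonnegative integers. Set $T_0=0$. For $j\ge1$, let $T_j$ be the hitting time of $-l_j$ by $B$, and put
$$c_j=B_{T_{j-1}}+l_j,\qquad\zeta_j=T_j-T_{j-1},\qquad\mathcal G=\sigma(\Gamma,T_1,T_2,\dots).$$
Given $\Gamma$, the variables $c_j/\sqrt{\zeta_j}$ are independent and distributed as $|\mathcal N(0,1)|$.

A Brownian motion started at $c>0$, and conditioned to hit $0$ for the first time at time $\zeta$, is a three-dimensional Bessel bridge from $c$ to $0$ [16]. After enlarging the probability space, we may therefore write $B+l_j=|b^j|$ on $[T_{j-1},T_j]$, where, given $\mathcal G$, the $b^j$ are independent Brownian bridges in $\mathbb R^3$ from $c_je_1$ to $0$. They solve
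$$db^j_s=dV_s-\frac{b^j_s}{T_j-s}\,ds$$
for a single Brownian motion $V$ in $\mathbb R^3$, independent of $\mathcal G$.

By (4), each $u(t)$ is a stopping time of the right-continuous filtration generated by $\mathcal G$ and $V$. As in the usual treatment of sticky diffusions, we fill the waiting periods with an independent Brownian motion $\beta$ in $\mathbb R^3$:
$$\hat V_t:=V_{u(t)}+\beta_{t-u(t)}.$$
By Lévy's characterization, $\hat V$ is a Brownian motion independent of $\mathcal G$.

Set $\hat T_j=T_j+2\varepsilon l_j$. On $[\hat T_{j-1},\hat T_j]$, let $\hat b^j$ be the bridge from $c_je_1$ to $0$ that solves
$$d\hat b^j_t=d\hat V_t-\frac{\hat b^j_t}{\hat T_j-t}\,dt,$$
and put $\hat B=|\hat b^j|-l_j$. Finally, define
$$\hat\ell(t)=\sup_{s\le t}(-\hat B_s)^+,\qquad\hat Z=\varsigma(\hat\ell)(\hat B+\hat\ell),\qquad\hat K=\int_0^{\hat\ell}\varsigma(l)\,dl.$$
This pair is a function of $\varsigma$, $(T_j)$ and $\hat V$, so its law does not depend on $m$.

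*Step 2: the size of the error.* Put
$$\bar r=r\wedge1,\qquad\delta=\varepsilon\sqrt{\bar r},\qquad\phi(s)=\delta^{-1/4}(s+\delta)^{3/4}.$$
Then $\phi(s)\ge\sqrt s$, and $\phi(s)/s$ decreases. Let $J$ be the first index with $T_J>T$. We have $l_J\le\ell(T)+1$ and, since $\ell(T)$ is independent of $\Gamma$, $\mathbb EJ\le C/\bar r$. Define
$$\Delta=\delta+\sup_{l\le l_J}|H(l)-2\varepsilon l|+2\varepsilon\max_{j\le J}(l_j-l_{j-1}),$$
so that
$$|H(l)-2\varepsilon l'|\le\Delta\qquad\text{for }l,l'\in[l_{j-1},l_j],\ j\le J.\tag{8}$$
The distance from a fixed $l$ to the next $l_j$ has mean at most $\bar r$. Integrating in $l$ gives $\mathbb E\sum_{j\le J}(l_j-l_{j-1})^2\le C\bar r$. Together with (6), this yields $\mathbb E\Delta\le C\delta$.

Let $A_j$ be the least number such that, for every $s$, each of the following paths is within $A_j\phi(s)$ of its starting point after time $s$:

- $B$ after time $T_{j-1}$;
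- $\beta$ after time $H(l_{j-1})$;
- the bridges $b^j$ and $\hat b^j$, read forward from their initial time or backward from their final time.

By scaling, $\sup_s|\beta_s|/\phi(s)$ has the law of $\sup_s|\beta_s|/(1+s)^{3/4}$, which has moments of all orders. A bridge of length $\zeta\ge\zeta_j$ is the sum of a path distributed as $\beta_s-(s/\zeta)\beta_\zeta$ and a linear path, which moves by at most $(c_j/\sqrt{\zeta_j})\sqrt s$ in time $s$. Since $\{j\le J\}=\{T_{j-1}\le T\}$, it follows that $\mathbb E[A_j^8;\,j\le J]\le C\,\mathbb P[j\le J]$.

Hence $A:=\max_{j\le J}A_j$ satisfies $\|A\|_8\le C\bar r^{-1/8}$. By Hölder's inequality, $\chi:=A\phi(\Delta)$ satisfies
$$\|\chi\|_{8/7}\le\|A\|_8\,\|\phi(\Delta)\|_{4/3}\le C\bar r^{-1/8}\sqrt\delta\le C\sqrt\varepsilon.\tag{9}$$

We shall also use that
$$|B_s-B_{T_i}|\le C\chi\qquad\text{if } i\le J,\ s\le T_J\text{ and }|s-T_i|\le3\Delta.\tag{10}$$
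For $s\ge T_i$ this follows from the definition of $A_{i+1}$. If $s\in[T_{j-1},T_j)$ with $j\le i$, bound $|B_s-B_{T_j}|=|b^j_s|$ with $A_j$ and, when $j<i$, bound $|B_{T_i}-B_{T_j}|$ with $A_{j+1}$.

*Step 3: comparison of the paths.* We claim that
$$\sup_{t\le T}|B_{u(t)}-\hat B_t|\le C\chi.\tag{11}$$
Put $t_j=T_j+H(l_j)$. Then $u(t_j)=T_j$, and $|t_j-\hat T_j|\le\Delta$ for $j\le J$. On $[t_{j-1},t_j]$, the delay $t-u(t)$ increases from $H(l_{j-1})$ to $H(l_j)$, hence by at most $2\Delta$.

First let $t\in[\hat T_{j-1}+\Delta,\hat T_j-2\Delta]$ with $j\le J$. This interval is contained in $[t_{j-1},t_j]$. The remaining times $\theta=T_j-u(t)$ and $\hat\theta=\hat T_j-t$ differ by at most $\Delta$, by (8). Thus $\theta\ge\hat\theta/2\ge\Delta$. The difference $E_t=\hat b^j_t-b^j_{u(t)}$ solves
$$dE_t=-\frac{E_t}{\hat\theta}\,dt+d\beta_{t-u(t)}+b^j_{u(t)}\Big(\frac{\hat\theta-\theta}{\theta\hat\theta}\,dt-\frac{d(t-u(t))}{\theta}\Big).$$
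At the left end of the interval, both bridges have run for a time at most $2\Delta$, so $|E|\le C\chi$ there. The increments of $\beta_{t-u(t)}$ are at most $C\chi$. Since $|b^j_{u(t)}|\le A\phi(\theta)$, the total variation of the last term is at most
$$A\Delta\int_{2\Delta}^\infty\frac{\phi(s/2)}{s/2}\,\frac{ds}s+2\Delta A\frac{\phi(\Delta)}\Delta\le C\chi.$$
The first term is a contracting linear drift, so $|E|$ is bounded by its initial value plus twice the supremum of the accumulated forcing. This proves (11) on the interval.

Any other $t\le T$ lies in some $[\hat T_{j-1},\hat T_j]$ with $j\le J$, within $2\Delta$ of one of its ends $\hat T_i$. Then $|\hat B_t-B_{T_i}|\le C\chi$. Moreover $|u(t)-T_i|\le|t-t_i|\le3\Delta$, so (10) completes the proof of (11).

It follows from (11) that $|\ell(u(t))-\hat\ell(t)|\le C\chi$. By (5), the same bound holds for $K_t-\hat K_t$ and for $|\bar Z_t|-|\hat Z_t|$.

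It remains to compare the signs. If $\varsigma(\ell(u(t)))\ne\varsigma(\hat\ell(t))$, there is an index $1\le i<J$ for which exactly one of the inequalities $u(t)\ge T_i$ and $t\ge\hat T_i$ holds. In either case, (4) and (8) give $|u(t)-T_i|\le\Delta$. As $B+\ell$ vanishes at $T_i$, (10) gives $|\bar Z_t|\le C\chi$, and so $|\hat Z_t|\le C\chi$. Now (7) follows from (9). ∎

## 4. The snapping out Brownian motion across a surface

Let $S$ be the compact boundary of a smooth open set $\Omega\subset\mathbb R^d$. The setting of [5] is $d=1$ and $\Omega=(0,\infty)$. Let $z$ be the signed distance to $S$, positive in $\Omega$, and let $\pi$ be the nearest point projection onto $S$. Fix $\rho\in(0,1]$ such that both are smooth on $\{|z|<4\rho\}$. There we put $\mathbf n=\nabla z$, so that $(\nabla\pi)\mathbf n=0$ and $(\mathbf n\cdot\nabla)\mathbf n=0$. Set $U=\{|z|<3\rho\}$.

The following formulation is that of [15].

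**Definition 1.** Let $\kappa\in[0,\infty)$ and $x\notin S$. Let $B$ be a Brownian motion in $\mathbb R^d$ and $N$ an independent Poisson process of rate $\kappa/2$. The *SNOB of parameter $\kappa$* is the solution of
$$X_t=x+B_t+\int_0^t\varsigma_s\mathbf n(X_s)\,dL_s,\qquad\varsigma_t=\operatorname{sgn}(z(x))(-1)^{N(L_t)},\qquad\varsigma_tz(X_t)\ge0,$$
where $L$ is continuous, starts at $0$, and increases only when $X\in S$. The SNOB of parameter $\infty$ is Brownian motion. We write $\mathbb P^\kappa_x$ for the law of $X$.

Between two changes of side, this is the equation of reflected Brownian motion in a smooth domain, which has a unique strong solution [8]. The pair $(X,\varsigma)$ is strong Markov. Uniformly in $\kappa$ and $x$,
$$\mathbb EL_T\le C\qquad\text{and}\qquad\mathbb E|X-x|_T\le C.\tag{12}$$
For the first bound, apply Itô's formula to a smooth function of $|z(X)|$ with slope $1$ at $0$ and constant beyond $\rho$. The second holds because $X$ is a Brownian motion outside the bounded set $U$.

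On $\mathcal C=C([0,T];\mathbb R^d)$ we use the Wasserstein distance
$$\mathcal W(\mathbb P,\mathbb P')=\min_{\text{couplings}}\mathbb E|X-X'|_T=\sup_F\Big|\int F\,d\mathbb P-\int F\,d\mathbb P'\Big|,$$
where $F$ ranges over the $1$-Lipschitz functions on $\mathcal C$.

Given a path $\omega$ on $[0,t]$, let $\omega\oplus\gamma$ be equal to $\omega_s-\omega_t+\gamma_0$ for $s\le t$ and to $\gamma_{s-t}$ afterwards. If $F$ is $1$-Lipschitz, so is $F(\omega\oplus\cdot)$. We set
$$\Psi(t,\omega)=\mathbb E^\kappa_{\omega_t}F(\omega\oplus X)\quad\text{for }t<T,\ \omega_t\notin S,\qquad\Psi(T,\omega)=F(\omega).$$
By the strong Markov property, $\mathbb E^\kappa_xF=\mathbb E^\kappa_x\Psi(\tau,X)$ for every stopping time $\tau\le T$ such that $X_\tau\notin S$ on $\{\tau<T\}$. If $F$ vanishes at the constant path $x$, then (12) shows that $\Psi$ is bounded on paths that stay within a bounded distance of $x$.

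Fix a smooth even function $\psi:\mathbb R\to[0,1]$, equal to $1$ on $[-\rho,\rho]$ and positive exactly on $(-2\rho,2\rho)$. We shall twice use the following fact. If $f$ takes values in $[0,1]$ and has two bounded derivatives, and $p>0$, then $\frac12\triangle f^{-p}\le(\mu-1)f^{-p-2}$ for all large $\mu$. For a Brownian motion $B$, the process
$$f(B_t)^{-p}e^{-\mu\int_0^tf(B)^{-2}}+\int_0^tf(B_s)^{-p-2}e^{-\mu\int_0^sf(B)^{-2}}ds\tag{13}$$
is then a nonnegative local supermartingale until the first zero of $f(B)$. In particular, $\int f(B)^{-2}$ diverges at this zero.

**Proposition 3.** (i) *If $|z(x)|\ge\rho$ and $|z(x')|\ge\rho$, then $\mathcal W(\mathbb P^\kappa_x,\mathbb P^\kappa_{x'})\le C|x-x'|$.*

(ii) *For finite $\kappa,\kappa'$ and $x\notin S$, we have $\mathcal W(\mathbb P_x^\kappa,\mathbb P_x^{\kappa'})\le C|\kappa-\kappa'|$ and $\mathcal W(\mathbb P^\kappa_x,\mathbb P^\infty_x)\le C\kappa^{-1/2}$.*

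*Proof.* (i) We use an adapted drift, as in Thalmaier [14]. By (12), we may assume that $v=x'-x$ satisfies $|v|\le\rho/4$. Let $B$ start at $x$, let $f(y)=\psi(4|y-x|)$, and define $\theta$ by $\int_0^\theta f(B)^{-2}=1$. By (13) with $p=2$, $f(B)$ is positive on $[0,\theta]$ and $\mathbb E\int_0^\theta f(B)^{-4}\le C$. The path
$$B'_t=B_t+\Big(1-\int_0^tf(B)^{-2}\Big)v,\qquad t\le\theta,$$
starts at $x'$, avoids $S$, and ends at $B_\theta$.

Let $\theta_k=\theta\wedge T\wedge\inf\{t:f(B_t)\le1/k\}$. Girsanov's theorem gives a measure $\mathbb P_k$ under which $B'$ is a Brownian motion up to $\theta_k$. The entropy of $\mathbb P$ relative to $\mathbb P_k$ is $\frac12|v|^2\,\mathbb E\int_0^{\theta_k}f(B)^{-4}\le C|v|^2$. Pinsker's inequality and the boundedness of $\Psi$ give
$$|\mathbb E^\kappa_{x'}F-\mathbb E\Psi(\theta_k,B')|\le C|v|.$$
Let $k\to\infty$. To conclude, note that $|\Psi(\theta\wedge T,B')-\Psi(\theta\wedge T,B)|\le|v|$ and $\mathbb E\Psi(\theta\wedge T,B)=\mathbb E_x^\kappa F$.

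(ii) For $\kappa<\kappa'$, add to $N$ an independent Poisson process of rate $(\kappa'-\kappa)/2$. The two solutions agree until $L$ reaches an added point. This happens before $T$ with probability at most $\frac12(\kappa'-\kappa)\mathbb EL_T$. The first bound follows from (12), applied at that time.

For the second, we may assume $\kappa\ge1$. Put $G=\int\varsigma\,dL$. Then $G+\varsigma/\kappa$ is a martingale with predictable bracket $2L/\kappa$, so $\mathbb E|G|_T^2\le C/\kappa$. Extend $\mathbf n$ from $U$ to a smooth field with compact support. Integration by parts gives
$$X-x-B=\mathbf n(X)G-\int G\,d\mathbf n(X).$$
Since $(\mathbf n\cdot\nabla)\mathbf n=0$ on $S$, the differential $d\mathbf n(X)$ has no $dL$ term. Hence $\mathbb E|X-x-B|_T\le C\kappa^{-1/2}$. ∎

It follows from (i) that, if $t=T$ or if both $\omega_t$ and $\omega'_t$ are at distance at least $\rho$ from $S$,
$$|\Psi(t,\omega)-\Psi(t,\omega')|\le C\sup_{s\le t}|\omega_s-\omega_s'|.\tag{14}$$

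## 5. The thin layer problem

Let $0<\varepsilon\le\rho/4$. A *profile* is a measurable function $a:\mathbb R\to(0,1]$, bounded away from $0$ and equal to $1$ outside $[-\varepsilon,\varepsilon]$. The operator $\mathcal L=\frac12\nabla\cdot(a(z)\nabla)$ generates a diffusion $X^a$, whose resolvent maps bounded functions to continuous ones [12]. We write $\mathbb P^a_x$ for its law. It satisfies the second bound in (12), for the same reason as the SNOB.

**Theorem 1.** *There is a constant $C$, depending only on $S$ and $T$, such that for every $\varepsilon\le\rho/4$, every profile $a$, and every $x$ with $|z(x)|\ge\varepsilon$,*
$$\mathcal W\big(\mathbb P^a_x,\mathbb P_x^{\kappa(a)}\big)\le C\sqrt\varepsilon,$$
*where $\kappa(a)\in(0,\infty]$ is defined in (3).*

Starting points inside the layer must be excluded from such a uniform statement, since a layer with very small diffusivity traps the particle. Combining the theorem with Proposition 3(ii) gives a rate in each regime.

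**Corollary 1.** *Let $r=\int_{-\varepsilon}^\varepsilon1/a$. Under the same assumptions, for every finite $\kappa\ge0$,*
$$\mathcal W(\mathbb P^a_x,\mathbb P^\kappa_x)\le C\big(\sqrt\varepsilon+|\kappa(a)-\kappa|\big)\qquad\text{and}\qquad\mathcal W(\mathbb P^a_x,\mathbb P^\infty_x)\le C\sqrt r.$$
*In particular, if $\varepsilon\to0$ and $r\to r_0\in[0,\infty]$, then for every $x\notin S$, $X^a$ converges in distribution in $\mathcal C$ to the SNOB of parameter $2/r_0$. For the homogeneous layer $a=\kappa\varepsilon$, we have $\kappa(a)=\kappa+\mathrm O(\varepsilon)$, and the distance to $\mathbb P_x^\kappa$ is $\mathrm O(\sqrt\varepsilon)$.*

Two propositions prepare the proof. They reduce the motion near $S$ to that of Section 2. For $(y,\zeta)\in S\times[-3\rho,3\rho]$, put
$$\Theta(y,\zeta)=y+\zeta\mathbf n(y),\qquad\sigma=(\nabla\pi)\circ\Theta,\qquad g=\tfrac12(\triangle\pi)\circ\Theta,\qquad h=\tfrac12(\triangle z)\circ\Theta.$$
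Extend these to smooth functions with compact support on $\mathbb R^d\times\mathbb R$.

Let $x\in U$ with $|z(x)|\ge\varepsilon$. Let $(Z,M)$ be as in Section 2, with $Z_0=z(x)$ and weight (a) or (b). Set $\mathsf a_t=a(Z_t)$ in case (a) and $\mathsf a_t=1$ in case (b), so that $d\langle M\rangle=\mathsf a\,dt$. With an independent Brownian motion $W$ in $\mathbb R^d$, define
$$dY=\sqrt{\mathsf a}\,\sigma(Y,Z)\,dW+\mathsf a\,g(Y,Z)\,dt,\qquad Y_0=\pi(x),\tag{15}$$
$$D=\exp\Big(\int_0^Th(Y,Z)\,dM-\frac12\int_0^Th(Y,Z)^2\,\mathsf a\,dt\Big).$$
Since $h$ is bounded and $\mathsf a\le1$, each moment of $D$ and of $D^{-1}$ is bounded by a constant.

**Proposition 4.** *Under $D\cdot\mathbb P$, the pair $(Y,Z)$, stopped at $T$ or when $|Z|$ reaches $3\rho$, has the law of $(\pi(X),z(X))$, stopped at $T$ or when $X$ leaves $U$. Here $X=X^a$ in case (a), and $X$ is the SNOB in case (b).*

*Proof.* In this proof, write $(Y,Z)=(\pi(X),z(X))$.

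(a) As $(\nabla\pi)\mathbf n=0$, we have $\mathcal L\pi=\frac12a(z)\triangle\pi$ and $\mathcal L(\mathsf s\circ z)=\frac12\triangle z$ weakly on $\{|z|<4\rho\}$. After a smooth cutoff outside $U$, these functions and their products are Lipschitz functions $f$ with compact support and bounded $\mathcal Lf$. The identity $f=(1-\mathcal L)^{-1}(f-\mathcal Lf)$ holds everywhere by continuity, so Dynkin's formula holds from every starting point.

This identifies the drifts and brackets of $Y$ and $\mathsf s(Z)$. Until the exit from $U$, equation (15) holds and
$$d\,\mathsf s(Z)=h(Y,Z)\,dt+a(Z)^{-1/2}dW^0,$$
where $(W^0,W)$ is a Brownian motion in $\mathbb R^{1+d}$ on an enlarged space. The construction preceding the proposition provides a weak solution of this system from any starting point, so we may continue the solution beyond the exit time [13, Chapter 6].

Remove the drift $h\,dt$ by Girsanov's theorem. Then $\mathsf s(Z)$ is a local martingale with bracket $\int dt/a(Z)$, orthogonal to $W$. By Knight's theorem, $Z$ is the process with weight (a), built from a Brownian motion independent of $W$. Given $Z$ and $W$, equation (15) determines $Y$. Finally, the density of the original measure is $D$, with $M=\int a(Z)\,d\mathsf s(Z)$.

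(b) Until the exit from $U$, Itô's formula gives
$$dZ=\mathbf n\cdot dB+h\,dt+\varsigma\,dL.$$
It also gives (15), with $dW=dB-\mathbf n(\mathbf n\cdot dB)+\mathbf n\,d\beta$ for an independent real Brownian motion $\beta$. Continue the solution and remove the drift $h\,dt$ as before. Put $M=Z-Z_0-\int\varsigma\,dL$. Then $(\int\varsigma\,dM,W)$ is a Brownian motion in a filtration containing $N$ at time $0$, so it is independent of $N$. Since $|Z|=|Z_0|+\int\varsigma\,dM+L$, Proposition 1 with $\varepsilon=0$ identifies $(Z,M)$ with the process of weight (b), independent of $W$. ∎

If $\kappa(a)=\infty$, both processes in Theorem 1 are Brownian motions. We thus assume that $\kappa=\kappa(a)$ is finite. Couple the weights (a) and (b), indexed by $i=1,2$, as in Proposition 2. Define $Y^i$ and $D^i$ with the same $W$, independent of this coupling, and set $X^i=\Theta(Y^i,Z^i)$.

**Proposition 5.** *We have $\big\|\,|X^1-X^2|_T\big\|_{8/7}\le C\sqrt\varepsilon$ and $\mathbb E|D^1-D^2|\le C\sqrt\varepsilon$.*

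*Proof.* Let $\mathcal Z$ be the $\sigma$-field generated by the two one-dimensional processes. Since $\mathsf a^i=1$ whenever $\bar Z^i\ne0$,
$$\int_0^T\big|\sqrt{\mathsf a^1}-\sqrt{\mathsf a^2}\big|^2dt\le\int_0^T|\mathsf a^1-\mathsf a^2|\,dt\le O^1+O^2\le\min(\eta^2,C\eta).$$
Conditionally on $\mathcal Z$, the inequalities of Doob and Gronwall give
$$\mathbb E\big[|Y^1-Y^2|_T^2\,\big|\,\mathcal Z\big]\le C\eta^2.\tag{16}$$
This proves the first assertion.

The coupling is not adapted, so the integrals against $M^1$ and $M^2$ cannot be compared directly. We first eliminate them, dropping the index $i$. Replacing $h(Y,Z)$ by $h(Y,\bar Z)\mathbf 1_{\bar Z\ne0}$ in $\int_0^Th\,dM$ makes an error whose second moment is at most $C(\varepsilon^2+\mathbb EO)\le C\varepsilon$.

Next, set
$$\Phi(y,\zeta,k)=\int_0^\zeta h(y,\zeta')\,d\zeta'-k\,h(y,0),$$
and apply Itô's formula to $\Phi_t=\Phi(Y_t,\bar Z_t,K_t)$. The terms in $dK$ cancel, because $dK$ is carried by $\{\bar Z=0\}$. We obtain
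$$\int_0^Th(Y,\bar Z)\mathbf 1_{\bar Z\ne0}\,dM=\Phi_T-\Phi_0-\int_0^T\nabla_y\Phi\cdot dY-\frac12\int_0^T\nabla_y^2\Phi:d\langle Y\rangle-\frac12\int_0^T\partial_\zeta h(Y,\bar Z)\mathbf 1_{\bar Z\ne0}\,dt.$$
The only stochastic integral on the right is against $W$, which remains a Brownian motion given $\mathcal Z$. The function $\Phi$ and its derivatives up to order three are bounded by $C(1+|k|)$.

By (16), the difference of the right-hand sides for $i=1,2$ has conditional second moment at most $C\eta^2(1+|K^1|_T+|K^2|_T)^2$. So does the difference of the terms $\int h^2\mathsf a\,dt$. Each moment of $|K^i|_T\le\ell^i(T)$ is bounded, so Hölder's inequality gives
$$\|\log D^1-\log D^2\|_{9/8}\le C\sqrt\varepsilon.$$
The second assertion follows from $|D^1-D^2|\le(D^1+D^2)|\log D^1-\log D^2|$. ∎

*Proof of Theorem 1.* Let $e_1$ and $e_2$ be the suprema of $\mathcal W(\mathbb P^a_x,\mathbb P^\kappa_x)$ over $\{|z(x)|\ge\rho\}$ and over $\{\varepsilon\le|z(x)|\le\rho\}$ respectively. Both are finite by (12).

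From a point of the first set, both processes are Brownian motions until they reach $\{|z|=\rho/2\}$. This happens before $T$ with probability at most $p_*:=\mathbb P[|B-B_0|_T\ge\rho/2]<1$. The strong Markov property gives $e_1\le p_*e_2$. It therefore suffices to prove that
$$e_2\le e_1+C\sqrt\varepsilon.\tag{17}$$

Let $\varepsilon\le|z(x)|\le\rho$. Close paths need not leave $U$ at close times, so we stop them at a random rate instead. Put $v=\mu(\psi^{-2}-1)$, with $\mu$ a large constant. Let $\mathcal N$ be an independent Poisson point process of unit intensity on $[0,\infty)^2$, and set
$$\tau^i=T\wedge\inf\{t:(t,y)\in\mathcal N\text{ for some }y<v(Z^i_t)\}.$$
The process $Z^i$ is a Brownian motion wherever $\psi$ is not locally constant, so (13) applies to $\psi(Z^i)$. Hence $|Z^i|<2\rho$ on $[0,\tau^i]$. Moreover $|Z^i_{\tau^i}|>\rho$ if $\tau^i<T$.

Let $Q$ be the supremum of
$$\psi(Z^1_t)^{-3}\exp\Big(-\int_0^tv(Z^1_s)\,ds\Big)$$
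over the times $t\le T$ preceding the first zero of $\psi(Z^1)$. For $\mu$ large enough, the maximal inequality for (13) with $p=51$ gives $\mathbb P[Q^{17}>y]\le C/y$. Thus $\|Q\|_{16}\le C$.

Let $\eta'=\eta\sup|\psi'|$ and $t_*=T\wedge\inf\{t:\psi(Z^1_t)\le2\eta'\}$. For $t<t_*$ we have $\psi(Z^2_t)\ge\psi(Z_t^1)/2$, so
$$|v(Z^1_t)-v(Z^2_t)|\le C\eta\,\psi(Z_t^1)^{-3}.$$
If $\tau^1\ne\tau^2$, one of two events occurs.

- At some time $t<t_*$, $\mathcal N$ has a point between the graphs of $v(Z^1)$ and $v(Z^2)$, and it has no earlier point below the first graph. Given $\mathcal Z$ and $W$, this has probability at most $CT\eta Q$.
- We have $t_*<T$, and $\mathcal N$ has no point below the graph of $v(Z^1)$ before $t_*$. This has conditional probability at most $Q\,\psi(Z^1_{t_*})^3\le2\eta'Q$.

Consequently,
$$\mathbb E[D^1;\tau^1\ne\tau^2]\le C\|D^1\|_{16}\|Q\|_{16}\|\eta\|_{8/7}\le C\sqrt\varepsilon.\tag{18}$$

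Now let $F$ be $1$-Lipschitz and vanish at the constant path $x$. By Proposition 4 and the strong Markov property,
$$\big|\mathbb E^a_xF-\mathbb E[D^1\Psi(\tau^1,X^1)]\big|\le e_1,\qquad\mathbb E^\kappa_xF=\mathbb E[D^2\Psi(\tau^2,X^2)].$$
The stopped paths stay in $U$, so $\Psi$ is bounded on them. Applying (14) on $\{\tau^1=\tau^2\}$, we get
$$|\mathbb E^a_xF-\mathbb E^\kappa_xF|\le e_1+C\,\mathbb E|D^1-D^2|+C\,\mathbb E\big[D^1|X^1-X^2|_T\big]+C\,\mathbb E[D^1;\tau^1\ne\tau^2].$$
Proposition 5 and (18) give (17). ∎

**Remark 1.** The coupling also gives a quantitative form of Theorem 2 of [5]. Let $d=1$ and $a=\kappa\varepsilon$ on the layer, with $\kappa$ fixed, so that $r=2/\kappa$. By symmetry, $Z^\varepsilon$ is obtained from $X^a$ by erasing the time between each visit to $0$ and the next exit from the layer. Thus (4) and (5) hold for $Z^\varepsilon$ with a smaller $H$, still a function of $\Gamma$. With $H=0$ they describe the SNOB started at $\bar Z_0$.

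For fixed $r$, the proof of Proposition 2 needs only the first bound in (6). The mean uniform distance between $Z^\varepsilon$ and this SNOB is therefore $\mathrm O(\sqrt\varepsilon)$. Both change sign once for each $\xi_i$, within the respective $\Delta$ of the same time $\hat T_j$. This gives convergence in the Skorohod topology on the line with a doubled origin, as in [5].

## 6. Optimality of the rate

The diffusion needs a time of order $\varepsilon$ to cross a homogeneous layer. In such a time, the SNOB moves by $\sqrt\varepsilon$ on each side of its crossing. In this section, constants may also depend on $\kappa$.

**Theorem 2.** *Fix $\kappa\in(0,\infty)$ and $x\notin S$, and let $a=\kappa\varepsilon$ on $[-\varepsilon,\varepsilon]$. There is $c>0$ such that, for all small $\varepsilon$, every coupling of $X^a$ with the SNOB $X$ of parameter $\kappa$, both started at $x$, satisfies*
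$$\mathbb P\big[|X^a-X|_T>c\sqrt\varepsilon\,\big]\ge c.$$
*Hence $\mathcal W(\mathbb P^a_x,\mathbb P_x^\kappa)$ and $\mathcal W(\mathbb P^a_x,\mathbb P_x^{\kappa(a)})$ are of exact order $\sqrt\varepsilon$.*

*Proof.* Say that a path $\omega$ has a *$(\delta,\theta)$-crossing* if there are times $s<t\le T$, with $t-s\le\theta$, at which $z(\omega_s)$ and $z(\omega_t)$ have opposite signs and modulus at least $\delta$.

*Step 1: the SNOB crosses quickly.* We show that there are $p,R>0$ such that, for all small $\delta$, $X$ has a $(2\delta,2R\delta^2)$-crossing with probability at least $p$.

With positive probability, $X$ enters $\{|z|\le\rho/2\}$ before $T/2$. For any event $E$, we have $\mathbb P[E]^2\le\mathbb E[D;E]\,\mathbb E[D^{-1}]$. By the Markov property and Proposition 4, it is thus enough to consider the one-dimensional SNOB $Z$, with $0<|Z_0|\le\rho/2$, and crossings completed before $T/2$ and before $|Z|$ reaches $\rho$.

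Let $\tau$ be the first change of sign. Uniformly in $Z_0$, the event
$$\Big\{\tau\le T/4,\ \sup_{t\le T/2}|Z_t|<\rho\Big\}$$
has probability at least some $p_0>0$. Put $\theta=R\delta^2$, and define $k$ by $k\theta<\tau\le(k+1)\theta$.

Given the past, the probability of a change of sign during a period of length $\theta$ is at most $C\sqrt\theta$. Also $\mathbb P[|Z_t|<2\delta]\le C\delta/\sqrt t$. So the probability that $k=0$, or that $\tau\le T/4$ and $|Z_{k\theta}|<2\delta$, is at most
$$C\sqrt\theta\Big(1+\sum_{1\le j\le T/\theta}\frac\delta{\sqrt{j\theta}}\Big)\le C\big(\sqrt\theta+R^{-1/2}\big).$$
The same bound holds for the probability that $|Z_{\tau+\theta}|<2\delta$ or that the sign changes again in $(\tau,\tau+\theta]$. Outside these events, the times $k\theta$ and $\tau+\theta$ give the required crossing. Taking $R$ large and then $\delta$ small leaves a probability of at least $p_0/2$.

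*Step 2: the diffusion does not.* An $(\varepsilon,2Rc^2\varepsilon)$-crossing contains a traversal of the layer, from one face to the other, that lasts at most $2Rc^2\varepsilon$.

For the one-dimensional process with weight (a), the interval $I$ has length $2/\kappa$. The $i$th traversal lasts $\kappa\varepsilon\vartheta_i$, where $\vartheta_i>0$ is the duration of the $i$th traversal of $I$ by $\Gamma$. The law of $\vartheta_i$ does not depend on $\varepsilon$. At most $\#\{i:\xi_i\le\ell(T)\}$ traversals are completed by time $T$, and this number has bounded mean. The probability of so short a traversal is therefore at most some $f(c)$, independent of $\varepsilon$ and of the starting point, with $f(c)\to0$ as $c\to0$.

In $\mathbb R^d$, call a *visit* the part of the path between an entrance into $\{|z|\le\rho/2\}$ and the next passage at $\{|z|=\rho\}$. Every traversal lies within a visit. The expected number of visits begun before $T$ is at most $1/(1-p_*)$. Apply Proposition 4 and the Cauchy–Schwarz inequality to each visit. It follows that $X^a$ has an $(\varepsilon,2Rc^2\varepsilon)$-crossing with probability at most $C\sqrt{f(c)}$.

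*Step 3: conclusion.* Choose $c\le p/2$ with $C\sqrt{f(c)}\le p/2$. Put $\delta=c\sqrt\varepsilon$, which exceeds $\varepsilon$ when $\varepsilon$ is small. Since $z$ is $1$-Lipschitz, on $\{|X^a-X|_T\le\delta\}$ any $(2\delta,2R\delta^2)$-crossing of $X$ gives an $(\varepsilon,2Rc^2\varepsilon)$-crossing of $X^a$. Hence
$$\mathbb P\big[|X^a-X|_T>\delta\big]\ge p-p/2\ge c.$$
The last assertion of the theorem follows from Corollary 1 and Proposition 3(ii), as $\kappa(a)=\kappa+\mathrm O(\varepsilon)$. ∎
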